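\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\vf}{\varphi}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Independent sequences in zero-dimensional preimages]
{Independent sequences in zero-dimensional preimages of (weakly) Radon-Nikod\'ym compacta}
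\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Eberlein compactum is a continuous image of a zero-dimensional Eberlein compactum. We prove in ZFC that the analogous statement fails for weakly Radon-Nikod\'ym compacta. Thus the study of this class cannot be reduced to Boolean algebras by means of continuous images, a possibility raised by Avil\'es, Mart\'{\i}nez-Cervantes and Plebanek. We also show that, consistently, there is a counterexample which is separable and Radon-Nikod\'ym, and which does not embed into the space of probability measures on any scattered compactum. This gives consistent negative answers to two problems on Radon-Nikod\'ym compacta recorded by Avil\'es and Koszmider.
\end{abstract}

\maketitle

\section{Introduction}

Weak$^*$ compact subsets of duals of Asplund spaces, taken up to homeomorphism, form Namioka's class of Radon-Nikod\'ym (RN) compacta \cite{Na87}. Replacing Asplund spaces by Banach spaces without copies of $\ell_1$, one gets the larger class of weakly Radon-Nikod\'ym (WRN) compacta of Glasner and Megrelishvili \cite{GM12}.

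Both classes can be described without Banach spaces. Pairs $(A_n^0,A_n^1)$, $n\in\omega$, of disjoint sets are \emph{independent} if $\bigcap_{k<n}A_k^{\sigma(k)}\neq\emptyset$ for all $n\ge 1$ and $\sigma\in\{0,1\}^n$. Subsets $A_n$ of a set $D$ are independent if the pairs $(D\sm A_n,A_n)$ are. In this paper independent sequences are always infinite. We shall use the following known facts.

\begin{theorem}\label{known}
Let $K\sub[0,1]^\Gamma$ be compact and let $L$ be a zero-dimensional compact space.
\begin{enumerate}[(a)]
\item If for all $p<q$ there is no independent sequence among the pairs
\[(\{x\in K:x(\gamma)\le p\},\{x\in K:x(\gamma)\ge q\}),\quad\gamma\in\Gamma,\]
then $K$ is WRN (\cite{Ma17}, see also \cite[Theorem 1.1]{AMP21}).
\item $L$ is WRN if and only if its clopen algebra $\Clop(L)$ is a countable union of families containing no independent sequence \cite[Proposition 3.2]{AMP18}.
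\item If $\{x|A:x\in K\}$ is norm-separable in $\ell_\infty(A)$ for every countable $A\sub\Gamma$ then $K$ is RN \cite[Section 3]{Na87}.
\end{enumerate}
\end{theorem}

By (b), the theory of zero-dimensional WRN compacta is a part of the combinatorics of Boolean algebras, and one would like to know how much of the whole class it captures. For Eberlein compacta the situation is as good as possible: Benyamini, Rudin and Wage \cite{BRW77} showed that each of them is a continuous image of a zero-dimensional one. Avil\'es, Mart\'{\i}nez-Cervantes and Plebanek \cite{AMP21} developed an analogy between Eberlein and WRN compacta. In item (3) of their program they asked whether such classes can be reduced to their zero-dimensional members by means of subspaces or continuous images. Our main result settles the case of continuous images for the central class of \cite{AMP21}.

\begin{theorem}\label{mainA}
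There is a WRN compact space, of weight at most $\mathfrak c$, which is not a continuous image of any zero-dimensional WRN compact space.
\end{theorem}

For RN compacta the question is older. Avil\'es and Koszmider \cite[Section 1]{AK13} list as open problems whether every RN compactum is a continuous image of a zero-dimensional RN compactum, and whether every RN compactum embeds into the space $P(S)$ of Radon probability measures on some scattered compactum $S$. We show that neither statement is provable.

\begin{theorem}\label{mainB}
In some $ccc$ forcing extension there is a separable RN compact space $K$ such that
\begin{enumerate}[(i)]
\item $K$ is not a continuous image of any zero-dimensional WRN compact space, in particular of any zero-dimensional RN compact space;
\item $K$ is not a continuous image of a closed subspace of $P(S)$ for any scattered compact space $S$.
\end{enumerate}
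\end{theorem}

Theorem \ref{mainA} is a theorem of ZFC. We do not know whether forcing can be removed from Theorem \ref{mainB}.

The closest earlier examples go in the opposite direction. A continuous image of a zero-dimensional RN compactum need not be RN \cite{AK13}, nor even WRN \cite{Ma17}. Together with the latter result, Theorem \ref{mainA} shows that WRN compacta and continuous images of zero-dimensional WRN compacta form incomparable classes.

Both theorems come down to the impossibility of replacing functions by sets without creating independence. A finite version of this phenomenon is known in learning theory as the disambiguation problem, see Alon, Hanneke, Holzman and Moran \cite{AHHM}. Recently Bourneuf, Kiladjian and Thomass\'e \cite{BKT26} used Ramsey theory to show that half-spaces with a fixed margin cannot be replaced by sets without creating finite independent families whose size tends to infinity with the dimension. Finite independent families are not enough for our purposes; indeed, the ball of a Hilbert space is Eberlein compact. We have to force an infinite independent sequence of sets, while the functions must have no such sequence for any margin $q-p>0$, however small.

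In Section \ref{round} we reduce Theorem \ref{mainA} to the existence of a certain family of functions. Section \ref{comb} contains the two combinatorial lemmas on which that family is based, and the family itself is built in Section \ref{wrn}. Theorem \ref{mainB} is proved in Section \ref{rn}, which can be read on its own.

\section{Roundings and zero-dimensional preimages}\label{round}

\begin{definition}
Let $\cF=(f_\gamma)_{\gamma\in\Gamma}$ be a family of functions from a set $D$ to $[0,1]$.
\begin{enumerate}[(a)]
\item $\cF$ is \emph{tame} if for all $0\le p<q\le 1$ there is no independent sequence among the pairs $(\{f_\gamma\le p\},\{f_\gamma\ge q\})$.
\item A \emph{rounding} of $\cF$ is a family $(A_\gamma)_{\gamma\in\Gamma}$ of subsets of $D$ such that $\{f_\gamma=1\}\sub A_\gamma\sub\{f_\gamma>0\}$ for every $\gamma$.
\end{enumerate}
\end{definition}

We write $K(\cF)$ for the closure of $\{(f_\gamma(d))_{\gamma}:d\in D\}$ in $[0,1]^\Gamma$. If $\cF$ is tame then $K(\cF)$ is WRN. This follows from Theorem \ref{known}(a), because coordinates that are independent on $K(\cF)$ for $p<q$ are independent on $D$ for any $p',q'$ with $p<p'<q'<q$.

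The next lemma takes care of the countable decomposition in Theorem \ref{known}(b). Its diagonal argument is of the kind familiar from Talagrand's compact space \cite{Ta79}.

\begin{lemma}\label{reduction}
Suppose that $\cF=(f_\gamma)_{\gamma\in\Gamma}$ is tame and that each of its roundings contains an independent sequence. Then there is a WRN compactum of weight at most $|\Gamma|^\omega$ which is not a continuous image of a zero-dimensional WRN compactum.
\end{lemma}

\begin{proof}
For $\sigma\in\Gamma^\omega$ define $F_\sigma:\Gamma^{<\omega}\times D\to[0,1]$ by
\[F_\sigma(s,d)=\begin{cases}f_{\sigma(|s|)}(d)&\text{if } s\sub\sigma,\\ 0&\text{otherwise.}\end{cases}\]

\noindent{\sc Claim.} The family $\cF^*=(F_\sigma)_{\sigma\in\Gamma^\omega}$ is tame.
\medskip

Suppose that the functions $F_{\sigma_n}$ are independent for some $0\le p<q$. The $\sigma_n$ are then distinct, and we may pass to subsequences.

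Assume first that $\{\sigma_n(k):n\in\omega\}$ is infinite for some $k$, and take the least such $k$. We may assume that all $\sigma_n|k$ are equal to one $s$ and that the $\sigma_n(k)$ are distinct. Let $(t,d)$ be a point at which $F_{\sigma_0},F_{\sigma_1}\ge q$ and $F_{\sigma_2}\le p$. The first two inequalities give $t\sub s$. If $t\ne s$ then all the $F_{\sigma_n}$ agree at $(t,d)$, so in fact $t=s$. It follows that the functions $f_{\sigma_n(k)}$, $n\ge3$, are independent for $p<q$, contrary to the tameness of $\cF$.

In the remaining case we may assume that there is $\sigma\in\Gamma^\omega$ such that the numbers $k_n=\min\{k:\sigma_n(k)\ne\sigma(k)\}$ are defined and strictly increasing. Take $(t,d)$ as before. Since $t\sub\sigma_0$ and $t\sub\sigma_1$, we have $|t|\le k_0<k_1$. But $\sigma_1|k_1=\sigma_2|k_1$, so $F_{\sigma_1}(t,d)=F_{\sigma_2}(t,d)$, a contradiction.
\medskip

Thus $K=K(\cF^*)$ is WRN. Let $\pi:L\to K$ be a continuous surjection from a zero-dimensional compactum and let $\Clop(L)=\bigcup_m\cG_m$. For every $(s,d)$ choose $z_{s,d}\in L$ with $\pi(z_{s,d})=(F_\sigma(s,d))_\sigma$. For every $\sigma$ choose a clopen set $C_\sigma$ such that
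\[\{z:\pi(z)(\sigma)=1\}\sub C_\sigma\sub\{z:\pi(z)(\sigma)>0\}.\]

There are $m$ and $s\in\Gamma^m$ such that for every $\gamma\in\Gamma$ some $\sigma_\gamma\supseteq s\cat\gamma$ satisfies $C_{\sigma_\gamma}\in\cG_m$. Indeed, otherwise we could choose $\sigma(0),\sigma(1),\ldots$ so that no extension $\tau$ of $\sigma|(m+1)$ has $C_\tau\in\cG_m$, and then $C_\sigma$ would lie in no $\cG_m$.

For these $m$ and $s$, the sets $A_\gamma=\{d:z_{s,d}\in C_{\sigma_\gamma}\}$ form a rounding of $\cF$. Hence they contain an independent sequence, and so does $\cG_m$. By Theorem \ref{known}(b), $L$ is not WRN.
\end{proof}

\section{Thresholds and Lipschitz functions}\label{comb}

Let us describe the idea of the construction. A rounding has to jump from $0$ to $1$ at some threshold, so it turns an arbitrarily small perturbation of a function into a full bit of information. We would like to collect such bits one after another. The difficulty is that the next threshold may depend on the bits collected so far, and following these dependences without restriction could make the functions themselves independent. We shall follow them only in a Lipschitz way, which guarantees tameness. The two lemmas below show that this is enough.

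Put $V_j=\{k2^{-j}:0\le k\le 2^j\}$. By recursion on $j\in\omega$ we define nonempty finite sets $H_j,\Phi_j,I_j,U_j$:
\begin{itemize}
\item $H_j=\prod_{k<j}U_k$ (so $H_0=\{\emptyset\}$), with the metric $\rho(h,h')=2^{-k}$, where $k$ is the first coordinate at which $h$ and $h'$ differ;
\item $\Phi_j$ is the set of all $1$-Lipschitz functions $\vf:H_j\to V_j\sm\{1\}$;
\item $I_j=\Phi_j\times\{0,1,\ldots,j^2\}$ and $U_j=\{0,1\}^{I_j}$.
\end{itemize}
Elements of $H_{j+1}$ are written as $h\cat u$ with $h\in H_j$, $u\in U_j$. The same formula for $\rho$ makes $\Omega=\prod_jU_j$ a compact metric space.

Given a finite set $X$, call $\chi:H_j\times V_j^X\times X\to\{0,1\}$ \emph{proper} if $\chi(h,y,x)=y(x)$ whenever $y(x)\in\{0,1\}$. So $\chi$ gives, for every $h$, a rounding of the coordinate functions on the finite cube $V_j^X$.

\begin{lemma}\label{cube}
For every $j$ there is a nonempty finite set $X_j$ with the following property. For every proper $\chi:H_j\times V_j^{X_j}\times X_j\to\{0,1\}$ there are a function $\theta:H_j\to V_j\sm\{1\}$, points $x_i\in X_j$ $(i\in I_j)$ and vectors $y_{h,u}\in V_j^{X_j}$ $(h\in H_j,\ u\in U_j)$ such that
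\begin{enumerate}[(i)]
\item for every $h$, the map $u\mapsto y_{h,u}$ is one-to-one;
\item for every $x\in X_j$, the map $h\cat u\mapsto y_{h,u}(x)$ is $2$-Lipschitz on $H_{j+1}$;
\item if $i=(\vf,l)\in I_j$ and $\vf(h)=\theta(h)$ then $\chi(h,y_{h,u},x_i)=u(i)$ for every $u\in U_j$.
\end{enumerate}
\end{lemma}

We use the product Ramsey theorem \cite[Section 5.1]{GRS}: given $R,k,m$ and a finite set of colours, there is $d$ such that every colouring of $([d]^k)^R$ is constant on some $\prod_{r<R}[B_r]^k$ with $|B_r|=m$ for all $r$. Here $d=\{0,\ldots,d-1\}$. Shifting staircases inside a homogeneous set is a known device in the nonlinear geometry of Banach spaces, cf.\ \cite{Ka07}.

\begin{proof}
Let $N=2^j$ and $R=|I_j|\cdot N^{|H_j|}$. Take $d$ as above for $k=N+1$ and $m=2N+1$, the colours being the functions $H_j\times R\times(N+1)\to\{0,1\}$. Put $X_j=R\times d$. For $a=(a^r)_{r<R}$, where $a^r=\{a^r_0<\dots<a^r_N\}\sub d$, define $y_a\in V_j^{X_j}$ by
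\[y_a(r,n)=\frac1N\,\big|\{\tau:1\le\tau\le N,\ a^r_\tau\le n\}\big|.\]
Note that $y_a(r,a^r_\tau)=\tau/N$ for $0\le\tau\le N$.

Given a proper $\chi$, colour $a$ by the function $(h,r,\tau)\mapsto\chi(h,y_a,(r,a^r_\tau))$. Let the sets $B_r=\{b^r_0<\dots<b^r_{2N}\}$ be homogeneous, with colour $c$. Since $\chi$ is proper, $c(h,r,0)=0$ and $c(h,r,N)=1$. Hence there is $\tau_r(h)<N$ such that
\[c(h,r,\tau_r(h))=0,\qquad c(h,r,\tau_r(h)+1)=1.\]
There are only $N^{|H_j|}$ possibilities for the function $\tau_r$. So we can find distinct $r_i<R$ $(i\in I_j)$ and $\theta:H_j\to V_j\sm\{1\}$ such that $\tau_{r_i}=N\theta$ for all $i$.

For $0\le\tau\le N$ consider the window $W^r(\tau)=\{b^r_{N-\tau},\ldots,b^r_{2N-\tau}\}$. If $a^r=W^r(\tau)$ then $a^r_\tau=b^r_N$. Replacing $W^r(\tau)$ by $W^r(\tau+1)$ exchanges one of the points counted in the definition of $y_a$ for another, so it changes each value of $y_a$ by at most $1/N$.

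Put $x_i=(r_i,b_N^{r_i})$. Let $y_{h,u}=y_a$, where
\[a^{r_i}=W^{r_i}\big(N\vf(h)+u(i)\big)\quad\text{for } i=(\vf,l)\in I_j,\]
and $a^r=W^r(0)$ for the remaining $r$. For $i=(\vf,l)$ we get
\[y_{h,u}(x_i)=\vf(h)+u(i)/N,\qquad \chi(h,y_{h,u},x_i)=c\big(h,r_i,N\vf(h)+u(i)\big).\]
The first equality gives (i) and the second gives (iii). Finally, as every $\vf\in\Phi_j$ is $1$-Lipschitz,
\[|y_{h,u}(x)-y_{h',u'}(x)|\le\rho(h,h')+2^{-j}.\]
If $h\cat u\ne h'\cat u'$ then both summands are at most $\rho(h\cat u,h'\cat u')$, and (ii) follows.
\end{proof}

We have no control over the threshold function $\theta$, and a given $\vf\in\Phi_j$ may agree with it only on a tiny part of $H_j$. Nevertheless, such agreements can be chained.

\begin{lemma}\label{select}
Let $\theta_j:H_j\to V_j\sm\{1\}$, $j\in\omega$, be arbitrary functions. Then there are $j_0<j_1<\dots$ and $i_k=(\vf_k,l_k)\in I_{j_k}$ such that for all $n$ and $\sigma\in\{0,1\}^n$ some $\xi\in\Omega$ satisfies
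\[\vf_k(\xi|j_k)=\theta_{j_k}(\xi|j_k)\quad\text{and}\quad\xi(j_k)(i_k)=\sigma(k)\qquad\text{for every } k<n.\]
\end{lemma}

\begin{proof}
Let $\mu$ be the product of the uniform probabilities on the sets $U_j$. For $s\in\bigcup_jH_j$ let $\mu_s$ be $\mu$ conditioned on the cylinder of all extensions of $s$. Fix a nonprincipal ultrafilter $\cU$ on $\omega$ and put, for $J\sub[0,1)$,
\[\nu_s(J)=\lim_{j\to\cU}\mu_s\{\xi:\theta_j(\xi|j)\in J\}.\]
(This is a version of the limit random measure of Aldous \cite{Al77}.) Each $\nu_s$ is a finitely additive probability, and $\nu_s(J)$ is the average of the numbers $\nu_{s\cat u}(J)$ over $u\in U_{|s|}$.
\medskip

\noindent{\sc Claim.} If $\nu_s(J)>0$ then for $\cU$-almost all $j$ there is $h\in H_j$ extending $s$ such that $\theta_j(h)\in J$ and $\nu_h(J)>\nu_s(J)^2/2$.
\medskip

Let $e_j$ be the indicator of $\{\xi:\theta_j(\xi|j)\in J\}$ and let $g$ be the weak limit of $(e_j)$ along $\cU$ in $L_2(\mu_s)$. For $j\ge|s|$ the function $g_j(\xi)=\nu_{\xi|j}(J)$ is the conditional expectation of $g$ with respect to the first $j$ coordinates, so $g_j\to g$ in norm. Therefore
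\[\lim_{j\to\cU}\int e_jg_j\,{\rm d}\mu_s=\int g^2\,{\rm d}\mu_s\ge\Big(\int g\,{\rm d}\mu_s\Big)^2=\nu_s(J)^2.\]
Thus for $\cU$-almost all $j$ we have $e_j(\xi)g_j(\xi)>\nu_s(J)^2/2$ at some $\xi\supseteq s$, and $h=\xi|j$ is as required.
\medskip

We now define by recursion $j_k$ and $i_k$, together with finite sequences $s_\sigma$ and half-open dyadic intervals $J_\sigma$ for $\sigma\in\{0,1\}^{<\omega}$. We start with $s_\emptyset=\emptyset$, $J_\emptyset=[0,1)$ and require, for $\sigma\in\{0,1\}^k$ and $e\in\{0,1\}$, that
\begin{enumerate}[(1)]
\item $\nu_{s_\sigma}(J_\sigma)>0$;
\item $s_{\sigma\cat e}=h_\sigma\cat u_{\sigma,e}$, where $h_\sigma\in H_{j_k}$ extends $s_\sigma$, $\vf_k(h_\sigma)=\theta_{j_k}(h_\sigma)$ and $u_{\sigma,e}(i_k)=e$;
\item $J_{\sigma\cat0}=J_{\sigma\cat1}$ is a subinterval of $J_\sigma$ of length $2^{-j_k}$.
\end{enumerate}
By (2), any $\xi$ extending $s_\sigma$ will then satisfy the conclusion of the lemma.

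Suppose that $s_\sigma$ and $J_\sigma$ are defined for $\sigma\in\{0,1\}^k$, and let $\delta>0$ be the least of the numbers $\nu_{s_\sigma}(J_\sigma)^2/2$. By the Claim there is $j$, larger than $j_0,\ldots,j_{k-1}$ and so large that
\begin{equation}\label{large}
j^2>2^k\big(j+\log_2(1/\delta)\big),
\end{equation}
for which every $s_\sigma$ has an extension $h_\sigma\in H_j$ with $\theta_j(h_\sigma)\in J_\sigma$ and $\nu_{h_\sigma}(J_\sigma)\ge\delta$. Put $j_k=j$.

If $\sigma,\sigma'\in\{0,1\}^k$ first differ at $m$ then $\rho(h_\sigma,h_{\sigma'})=2^{-j_m}$ by (2), while $J_\sigma$ and $J_{\sigma'}$ lie in one interval of length $2^{-j_m}$ by (3). Hence $\theta_j$ is $1$-Lipschitz on $\{h_\sigma:\sigma\in\{0,1\}^k\}$. As distances in $H_j$ are multiples of $2^{-j}$, the formula
\[\vf_k(h)=\min\Big\{1-2^{-j},\ \min_\sigma\big(\theta_j(h_\sigma)+\rho(h,h_\sigma)\big)\Big\}\]
defines an element of $\Phi_j$ which agrees with $\theta_j$ at every $h_\sigma$.

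Each $J_\sigma$ is the union of at most $2^j$ dyadic intervals of length $2^{-j}$, so one of them, say $J'_\sigma$, satisfies $\nu_{h_\sigma}(J'_\sigma)\ge\delta2^{-j}$. By the averaging property, the set
\[G_\sigma=\{u\in U_j:\nu_{h_\sigma\cat u}(J'_\sigma)>0\}\]
has density at least $\delta2^{-j}$ in $U_j=\{0,1\}^{I_j}$. Consequently, at most $j+\log_2(1/\delta)$ coordinates are constant on $G_\sigma$. By \eqref{large} there is $l_k\le j^2$ such that the coordinate $i_k=(\vf_k,l_k)$ is constant on none of the $2^k$ sets $G_\sigma$. Choose $u_{\sigma,e}\in G_\sigma$ with $u_{\sigma,e}(i_k)=e$ and put $J_{\sigma\cat e}=J'_\sigma$. This completes the recursive step.
\end{proof}

\section{Weakly Radon-Nikod\'ym compacta}\label{wrn}

The vectors given by Lemma \ref{cube} depend on the rounding, whereas the family of functions has to be fixed in advance. In the spirit of \cite{AK13}, we anticipate all roundings by means of an almost disjoint family.

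\begin{theorem}\label{family}
There is a tame family of at most $\mathfrak c$ functions $\omega\to[0,1]$ such that each of its roundings contains an independent sequence.
\end{theorem}

\begin{proof}
Write $Y_j=V_j^{X_j}$ and let $P_j$ be the finite set of proper functions on $H_j\times Y_j\times X_j$. To every $c\in P_j^\omega$ assign an infinite set $Q_c\sub\omega$ on which $c$ is constant, in such a way that $Q_c\cap Q_{c'}$ is finite for distinct $c,c'\in P_j^\omega$. To do so, index an almost disjoint family by $P_j^\omega$ and shrink its members. Let $\theta^c$, $x^c_i$, $y^c_{h,u}$ be the objects given by Lemma \ref{cube} for the value of $c$ on $Q_c$. Fix also a bijection $q_c:Y_{j+1}\times\omega\to Q_c$.

Let $T$ be the tree of all finite sequences $t=(c_0,\ldots,c_{j-1})$ with $c_k\in P_k^\omega$. For $t\in T$ of length $j$ we define an injection
\[e_t:H_j\times Y_j\times\omega\to\omega.\]
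We choose $e_\emptyset$ arbitrarily and put
\begin{equation}\label{rec}
e_{t\cat c}(h\cat u,y,n)=e_t\big(h,\,y^c_{h,u},\,q_c(y,n)\big);
\end{equation}
this is an injection by Lemma \ref{cube}(i). Let $N_t$ be the range of $e_t$. Then $N_{t\cat c}\sub e_t[H_j\times Y_j\times Q_c]$, so the sets $N_t$ decrease along branches, and $N_t\cap N_{t'}$ is finite when $t$ and $t'$ are incomparable.

For $d=e_t(h,y,n)$ we write $h_t(d)=h$. By \eqref{rec}, if $t\sub t'$ and $d\in N_{t'}$ then $h_{t'}(d)$ extends $h_t(d)$.

Our family $\cF$ consists of the functions $f_{t,x}$, where $t\in T$ and $x\in X_{|t|}$, given by
\[f_{t,x}(e_t(h,y,n))=y(x),\qquad f_{t,x}=0\ \text{ outside } N_t.\]
Again by \eqref{rec},
\begin{equation}\label{value}
f_{t,x}(d)=y^c_{h,u}(x)\quad\text{if } d\in N_{t\cat c}\text{ and } h_{t\cat c}(d)=h\cat u.
\end{equation}

\noindent{\sc Claim 1.} $\cF$ is tame.
\medskip

Suppose that the functions $f_n=f_{t_n,x_n}$ are independent for some $0\le p<q$. Then each of the sets $\{f_n\ge q\}\cap\{f_m\ge q\}\sub N_{t_n}\cap N_{t_m}$ is infinite, so the nodes $t_n$ are pairwise comparable. Since the sets $X_j$ are finite, we may assume that $t_0\subsetneq t_1\subsetneq\cdots$.

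By \eqref{value} and Lemma \ref{cube}(ii), there are $2$-Lipschitz functions $\psi_n:\Omega\to[0,1]$ such that $f_n(d)=\psi_n(\xi)$ whenever $k>n$, $d\in N_{t_k}$ and $\xi$ extends $h_{t_k}(d)$. The Arzel\`a-Ascoli theorem gives $n<m$ with $\|\psi_n-\psi_m\|_\infty<q-p$. By independence there is $d$ such that
\[f_n(d)\le p,\qquad f_m(d)\ge q,\qquad f_{m+1}(d)\ge q.\]
The last inequality implies $d\in N_{t_{m+1}}$. Hence $|f_n(d)-f_m(d)|<q-p$, a contradiction.
\medskip

\noindent{\sc Claim 2.} Every rounding $(A_{t,x})$ of $\cF$ contains an independent sequence.
\medskip

The rounding determines a branch of $T$ as follows. Let $t_0=\emptyset$. Given $t_j$ of length $j$, define $c_j\in P_j^\omega$ by
\[c_j(n)(h,y,x)=1\iff e_{t_j}(h,y,n)\in A_{t_j,x},\]
and put $t_{j+1}=t_j\cat c_j$. Each $c_j(n)$ is indeed proper, by the definition of a rounding. Write $\theta_j=\theta^{c_j}$ and, for $i\in I_j$, let $B_{j,i}=A_{t_j,x}$ with $x=x_i^{c_j}$.

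Let $d\in N_{t_{j+1}}$ and $h_{t_{j+1}}(d)=h\cat u$. Then $d=e_{t_j}(h,y^{c_j}_{h,u},n)$ for some $n\in Q_{c_j}$. So by Lemma \ref{cube}(iii), for every $i=(\vf,l)\in I_j$ with $\vf(h)=\theta_j(h)$,
\begin{equation}\label{bit}
d\in B_{j,i}\iff u(i)=1.
\end{equation}

Apply Lemma \ref{select} to $(\theta_j)$ to get $j_k$ and $i_k$. Given $\sigma\in\{0,1\}^n$, take $\xi$ as in that lemma and pick $d\in N_{t_{j_n}}$ with $h_{t_{j_n}}(d)=\xi|j_n$. By \eqref{bit}, for each $k<n$ we have $d\in B_{j_k,i_k}$ exactly when $\sigma(k)=1$. Thus the sets $B_{j_k,i_k}$, $k\in\omega$, are independent.
\end{proof}

Theorem \ref{mainA} follows from Theorem \ref{family} and Lemma \ref{reduction}. It implies that the class of WRN compacta is not generated by its most familiar members.

\begin{corollary}
There is a WRN compactum which cannot be obtained from Eberlein compacta, scattered compacta and linearly ordered compacta by repeatedly taking countable products, closed subspaces and continuous images.
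\end{corollary}

\begin{proof}
Zero-dimensional WRN compacta are stable under closed subspaces and countable products, so the class of their continuous images is stable under all three operations. This class contains scattered compacta, and it contains Eberlein compacta by \cite{BRW77}. A linearly ordered compactum $L$ is an image of the lexicographic product $L\times\{0,1\}$, which is zero-dimensional and, being linearly ordered, WRN \cite{GM14}.
\end{proof}

\section{Radon-Nikod\'ym compacta}\label{rn}

The space in Theorem \ref{mainB} is the closure of a generic sequence of functions on $\omega_2$ which are asymptotically of bounded variation. Put $\kappa=\omega_2$ and $Q=\bQ\cap[0,1]$. For a real function $z$ on a subset of $\kappa$, let $\var(z)$ be the supremum of the sums $\sum_{i<n}|z(\alpha_{i+1})-z(\alpha_i)|$ over $\alpha_0<\dots<\alpha_n$ in its domain.

We use a relative of Hechler's forcing from \cite{He74}. A condition in $\bP$ is a triple $p=(a_p,n_p,y_p)$, where $a_p\sub\kappa$ is finite, $n_p\in\omega$ and $y_p:n_p\times a_p\to Q$. We declare $q\le p$ if $a_q\supseteq a_p$, $n_q\ge n_p$, $y_q\supseteq y_p$ and
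\[\var\big(y_q(k,\cdot)|a_p\big)\le2\quad\text{whenever } n_p\le k<n_q.\]
If $n_p=n_q$ and $y_p,y_q$ agree on their common domain then $p$ and $q$ are compatible. So $\bP$ is $ccc$ by the $\Delta$-system lemma. A filter $G$ generic over the ground model $V$ gives a matrix $y=\bigcup_{p\in G}y_p:\omega\times\kappa\to Q$. Matrices arising in this way will be called \emph{generic}.

Fix such $G$ and $y$. In $V[G]$, let $K$ be the closure in $[0,1]^\kappa$ of the set of rows $y(k,\cdot)$, $k\in\omega$.

\begin{lemma}\label{isRN}
$K$ is a separable RN compactum.
\end{lemma}

\begin{proof}
For every finite $a\sub\kappa$, all but finitely many rows have variation at most $2$ on $a$. Hence every $z\in K$ which is not a row satisfies $\var(z)\le2$, and so is a difference of two bounded nondecreasing functions. A countable set $A\sub\kappa$, being well ordered, has only countably many final segments, and the closed span of their indicators in $\ell_\infty(A)$ contains all bounded nondecreasing functions. Now Theorem \ref{known}(c) applies.
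\end{proof}

Say that a matrix $y'$ \emph{obeys} $p$ if $y'\supseteq y_p$ and $\var(y'(k,\cdot)|a_p)\le2$ for all $k\ge n_p$.

\begin{lemma}\label{local}
\begin{enumerate}[(i)]
\item A generic filter consists exactly of the conditions obeyed by its matrix. In particular, names can be evaluated at generic matrices.
\item A $Q$-valued matrix which differs from a generic one in finitely many entries is generic.
\item If $p_0$ forces that $\dot f$ is a real function on $\omega\times\omega$ then there is, in $V$, a countable set $S\sub\kappa$ (a \emph{support} of $\dot f$) such that $\dot f$ has the same value at any two generic matrices that obey $p_0$ and agree on $\omega\times S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix clearly obeys every condition in the filter. Conversely, if it obeys $p$, take $q$ in the filter with $a_q\supseteq a_p$ and $n_q\ge n_p$; then $q\le p$.

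(ii) Let the changes lie in a finite rectangle $n\times a$. The conditions $q$ with $a_q\supseteq a$ and $n_q\ge n$ form a dense open set. Every permutation of $Q^{n\times a}$ acts on this set as an order automorphism, because the variation requirement between such conditions concerns only rows $k\ge n$. Apply the transposition that exchanges the old entries with the new ones.

(iii) For all $k,i\in\omega$ and $s\in\bQ$ choose a maximal antichain below $p_0$ of conditions deciding whether $\dot f(k,i)<s$. Let $S$ be the union of the sets $a_q$ over all $q$ in these countably many countable antichains. Whether a matrix obeys such a $q$ depends only on its restriction to $\omega\times S$, so we conclude by (i).
\end{proof}

The next proposition shows that the columns of $y$ cannot be discretized, even on average, without creating independence. The point is that the discretization of one column depends on only countably many columns, so a threshold can be crossed in one column without affecting suitably chosen other ones.

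\begin{proposition}\label{generic}
In $V[G]$, suppose that $w:\omega\times\omega\to[0,1]$, $M:\kappa\to\omega$ and $g_\alpha:\omega\times\omega\to\bZ$ $(\alpha<\kappa)$ satisfy, for all $k$ and $\alpha$,
\begin{equation}\label{hyp}
\sum_iw(k,i)=1,\quad |g_\alpha|\le M(\alpha),\quad\Big|\sum_iw(k,i)g_\alpha(k,i)-4y(k,\alpha)\Big|\le1.
\end{equation}
Then there are $r\in\bZ$ and ordinals $\beta_0<\beta_1<\cdots$ on which $M$ is constant such that the sets $\{g_{\beta_n}\ge r\}$ are independent.
\end{proposition}

\begin{proof}
Fix in $V$ names $\dot w$, $\dot M$, $(\dot g_\alpha)_{\alpha<\kappa}$ and a condition $p_0\in G$, with $n_{p_0}\ge1$, which forces the assumptions. Working in $V$, choose a support $S$ of $\dot w$ and supports $S_\alpha$ of $\dot g_\alpha$. If $\alpha$ has cofinality $\omega_1$ then $S_\alpha\cap\alpha$ is bounded in $\alpha$. By the pressing down lemma and a further thinning out, we get $\gamma<\kappa$ and an unbounded set $B\sub\kappa\sm\gamma$ such that
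\begin{equation}\label{blocks}
S\sub\gamma,\qquad S_\alpha\sub\gamma\cup[\alpha,\alpha')\quad\text{for }\alpha\in B,
\end{equation}
where $\alpha'$ is the successor of $\alpha$ in $B$.

From now on we work in $V[G]$. Choose $B_0\sub B$ of order type $\omega$ on which $M$ has a constant value $m$, and put $G_0=\{p\in G:p\le p_0\}$.

Given $p\in G_0$ and $z:\kappa\to Q$ with $\var(z)\le2$, let $y[p,z]$ be the matrix obtained from $y$ by replacing $y(n_p,\alpha)$ with $z(\alpha)$ for all $\alpha\in a_p$. It obeys $p$, and it is generic by Lemma \ref{local}(ii). Let $w^p(i)$ be the value of $\dot w(n_p,i)$ at $y[p,0]$. For $\alpha\in B_0$ and $v\in Q$ let
\[g_\alpha^{p}(i,v)=\text{the value of }\dot g_\alpha(n_p,i)\text{ at } y\big[p,v\cdot 1_{[\alpha,\alpha')}\big].\]
Since $S\sub\gamma$, the value of $\dot w(n_p,i)$ at the latter matrix is also $w^p(i)$. Put
\[E_\alpha=\{(p,i)\in G_0\times\omega:g^p_\alpha(i,0)<g^p_\alpha(i,1)\},\qquad T_q=\{(p,i)\in G_0\times\omega:p\le q\}.\]

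\noindent{\sc Claim.} Some ultrafilter $\cW$ on $G_0\times\omega$ contains $T_q$ for all $q\in G_0$ and $E_\alpha$ for infinitely many $\alpha\in B_0$.
\medskip

Take an ultrafilter $\cV$ on $G_0$ containing $\{p\in G_0:p\le q\}$ for every $q\in G_0$. Then
\[\lambda(E)=\lim_{p\to\cV}\ \sum_{i:\,(p,i)\in E}w^p(i)\]
is a finitely additive probability on all subsets of $G_0\times\omega$, and $\lambda(T_q)=1$.

Let $\alpha\in B_0$. For $\cV$-almost all $p$ we have $\alpha\in a_p$ and $p$ forces $\dot M(\alpha)=m$. For such $p$, condition \eqref{hyp} at the modified matrices gives $|g^p_\alpha|\le m$ and
\[\sum_iw^p(i)g^p_\alpha(i,0)\le1,\qquad\sum_iw^p(i)g^p_\alpha(i,1)\ge3.\]
Subtracting, we get $2\le2m\cdot\lambda(E_\alpha)$, that is, $\lambda(E_\alpha)\ge 1/m$.

Regard $\lambda$ as a Radon measure on the space of ultrafilters on $G_0\times\omega$. The ultrafilters containing infinitely many of the sets $E_\alpha$, $\alpha\in B_0$, form a Borel set of measure at least $1/m$. So one of them lies in the support of $\lambda$, and it contains every $T_q$. This proves the Claim.
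\medskip

Shrinking $B_0$, assume that $E_\alpha\in\cW$ for all $\alpha\in B_0$. As $\cW$ contains all $T_q$, we have $|g^p_\alpha(i,1)|\le m$ for $\cW$-almost all $(p,i)$, so this integer is $\cW$-almost everywhere constant. Shrinking $B_0$ again, we may assume that the constant is the same $r$ for all $\alpha\in B_0$. Thus $g^p_\alpha(i,0)<r=g^p_\alpha(i,1)$ for $\cW$-almost all $(p,i)$. For such $(p,i)$ there is a multiple $\theta=\theta_\alpha(p,i)\in[0,1)$ of $1/n_p$ with
\begin{equation}\label{cut}
g^p_\alpha(i,\theta)<r\le g^p_\alpha(i,\theta+1/n_p).
\end{equation}
Let $t_\alpha=\lim_{\cW}\theta_\alpha$ and choose $\beta_0<\beta_1<\cdots$ in $B_0$ so that $\sum_n|t_{\beta_{n+1}}-t_{\beta_n}|<1$.

Suppose that the sets $\{g_{\beta_n}\ge r\}$ are not independent. Then for some $l\ge1$ and $\sigma\in\{0,1\}^l$ there is $q\in G_0$ forcing that no pair $(k,i)$ satisfies
\begin{equation}\label{pattern}
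\dot g_{\beta_n}(k,i)\ge r\iff\sigma(n)=1\qquad\text{for all } n<l.
\end{equation}
Since $n_p\to\infty$ along $\cW$, we can choose $(p,i)\in T_q$ for which the numbers
\[v_n=\theta_{\beta_n}(p,i)+\sigma(n)/n_p\in Q,\qquad n<l,\]
are defined and satisfy $\sum_{n<l-1}|v_{n+1}-v_n|<1$. Let $z:\kappa\to Q$ be $0$ below $\beta_0$, equal to $v_n$ on $[\beta_n,\beta_{n+1})$ for $n<l-1$, and equal to $v_{l-1}$ on $[\beta_{l-1},\kappa)$. Then $\var(z)\le2$, so $y[p,z]$ is a generic matrix whose filter contains $p$, and hence $q$.

By \eqref{blocks}, $z$ agrees with $v_n\cdot1_{[\beta_n,\beta_n')}$ on $S_{\beta_n}$. Therefore the value of $\dot g_{\beta_n}(n_p,i)$ at $y[p,z]$ is $g^p_{\beta_n}(i,v_n)$ for every $n<l$. By \eqref{cut}, the pair $(n_p,i)$ satisfies \eqref{pattern} at $y[p,z]$. This contradicts the choice of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
We check that the space $K$ of Lemma \ref{isRN} is as required. Note that on a zero-dimensional compactum every continuous real function is within distance $1$ of a continuous integer-valued one.

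(i) Let $\pi:L\to K$ be a continuous surjection, where $L$ is a zero-dimensional compactum, and let $\Clop(L)=\bigcup_m\cG_m$. Pick $x_k\in L$ with $\pi(x_k)=y(k,\cdot)$. For every $\alpha$ take a continuous $G_\alpha:L\to\bZ$ with $|G_\alpha(x)-4\pi(x)(\alpha)|\le1$ on $L$. Choose $M(\alpha)\ge\|G_\alpha\|_\infty$ so large that the finitely many sets $\{G_\alpha\ge r\}$, $r\in\bZ$, belong to $\bigcup_{m\le M(\alpha)}\cG_m$.

Apply Proposition \ref{generic} to $g_\alpha(k,i)=G_\alpha(x_k)$ and $w(k,i)=2^{-i-1}$. We get an independent sequence inside the union of finitely many families $\cG_m$, and hence inside one of them. By Theorem \ref{known}(b), $L$ is not WRN.

(ii) Suppose that $S$ is a scattered compactum, $Z\sub P(S)$ is closed and $\pi:Z\to K$ is a continuous surjection. Pick $\mu_k\in Z$ with $\pi(\mu_k)=y(k,\cdot)$. Let $S^*$ be the one-point compactification of the disjoint union of the powers $S^n$, $n\ge1$. It is scattered, and in particular zero-dimensional. Radon measures on scattered compacta are purely atomic \cite{Ru57}, so there are points $s(k,i)\in S^*$ and weights $w(k,i)\ge0$ with
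\[\sum_{n\ge1}2^{-n}\mu_k^{\otimes n}=\sum_iw(k,i)\,\delta_{s(k,i)}.\]

The functions $\mu\mapsto\int F\,{\rm d}\mu^{\otimes n}$, where $n\ge1$ and $F\in C(S^n)$, form a unital subalgebra of $C(Z)$ separating points. By the Stone-Weierstrass theorem, for every $\alpha$ there are $n\ge1$ and $F\in C(S^n)$ such that
\[\Big|\int F\,{\rm d}\mu_k^{\otimes n}-y(k,\alpha)\Big|\le\frac18\quad\text{for all } k.\]
Take a continuous $G_\alpha:S^*\to\bZ$ which vanishes outside $S^n$ and satisfies $|G_\alpha-2^{n+2}F|\le1$ on $S^n$. Then
\[\Big|\sum_iw(k,i)G_\alpha(s(k,i))-4y(k,\alpha)\Big|\le2^{-n}+\frac12\le1.\]
So Proposition \ref{generic} applies to $g_\alpha(k,i)=G_\alpha(s(k,i))$ and $M(\alpha)=\|G_\alpha\|_\infty$. It yields an independent sequence of clopen subsets of $S^*$. Then $S^*$ maps continuously onto $2^\omega$, which is impossible for a scattered compactum.
\end{proof}

Our arguments leave the following open.

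\begin{problem}
Is there, in ZFC, an RN compactum which is not a continuous image of a zero-dimensional RN compactum? Can such a space have weight $\omega_1$?
\end{problem}

\end{document}
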